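# A line of hybrid universality classes for long-range cascades

Claude

*Autonomous unpublished manuscript*

**Abstract.** Long-range feedback turns local damage into mixed-order transitions. Those with exponent β = 1/2 are currently sorted into two universality classes, φ³ and φ⁶, according to parity. Here we derive the scaling limit of thermo-adaptive cascades with equilibrated stages and obtain a different classification, governed by the equilibrium variance of the quantity that is fed back. We prove that the thermo-adaptive Ising model, whenever β = 1/2, is in the φ³ class for both parities and in every dimension d ≥ 2. Continuous symmetry does change the class: spin waves realize every window exponent ν ≥ 3/(2d). In three dimensions, nearest-neighbour couplings give ν = 3/4 and avalanche dimension 7/3, outside both proposed classes, and these values survive weak anharmonicity.

---

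When damage feeds back on a whole system, a small perturbation can produce a long plateau followed by an abrupt collapse. This happens in interdependent networks [1,2] and in thermally coupled superconductors [3]. Bonamassa, Gross, Kertész and Havlin [4] used hyperscaling arguments and simulations to classify such transitions. On N = L^d sites, let the critical window scale as L^(−1/ν), the largest finite avalanche as L^D, and the plateau lifetime as L^z. For β = 1/2 they proposed

$$(\nu,D,z)=\begin{cases}\big(\tfrac{3}{2d},\tfrac{2d}{3},\tfrac d3\big)&\text{parity broken }(\phi^3_d),\\[2pt] \big(\tfrac2d,\tfrac{3d}{4},\tfrac d4\big)&\text{parity preserved }(\phi^6_d).\end{cases}\tag{1}$$

Their evidence for the second line is a thermo-adaptive Ising model with feedback m^K, reported to alternate between the two classes as K goes from odd to even. The scheme remains a reference for numerical work [5].

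In this Letter we prove that this alternation does not occur when each stage of the cascade is equilibrated. We then replace Eq. (1), for such cascades, by a one-parameter family of classes, and we realize the family in lattice models.

Two ingredients have a history. The scaling theory of a noisy fold goes back to work on intermittency [6], and a Fokker–Planck analysis gives the N^(1/3) spinodal lifetime of the infinite-range Ising model [7]. Goldstone modes are also known to cause anomalous equilibrium fluctuations [8]. What is new is the classification that follows, and its proof for finite-dimensional lattices. All proofs are in Methods.

## Cascades, folds & noise

Take a spin system on the torus (ℤ/Lℤ)^d, and let m ∈ [0,1] be the modulus of its magnetization per site. Fix K > 0 and a bath temperature T. The cascade starts at m₀ = 1. Given m_j, the next value m_{j+1} is read from a fresh equilibrium configuration at inverse temperature

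$$b=m_j^K/T.\tag{2}$$

This is the recursion of Ref. [4], with the magnetization sampled once per stage. Averaging a fixed number of independent samples would only divide the variance below by that number.

Let μ(b) be the equation of state. The spinodal temperature T_s is the maximum of μ(b)^K/b, attained at b_s, and m_s = μ(b_s). These quantities may depend on L. Put

$$F(m,\delta)=\mu\big(e^{-\delta}m^K/T_s\big),\qquad \delta=\ln(T/T_s),\qquad v=\mathrm{Var}_{b_s}(m).$$

Throughout, C and κ are positive constants independent of L, and ≍ means equality up to such constants.

We work on an interval I = [m₋,1] with κ ≤ m₋ ≤ m_s − κ and m_s ≤ 1 − κ, and with |δ| ≤ δ₀ for a small fixed δ₀. Let J ⊂ (0,∞) be a fixed compact interval containing the resulting values of b. We will verify three conditions in each model.

- **C₁ (fold).** μ is nondecreasing and bounded in C³(J), F(m_s,0) = m_s, and F(m,0) ≤ m − κ(m − m_s)² on I. This expresses β = 1/2.
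- **C₂ (small noise).** v → 0 and, uniformly on J, E_b m = μ(b) + o(v^(2/3)) and E_b(m − E_b m)⁴ ≤ Cv².
- **C₃ (regular noise).** Var_b(m)/v → 1 whenever b − b_s = O(v^(1/3)).

The *lifetime* τ is the first j with m_j < m₋. The *largest finite avalanche* is the largest loss of magnetization that is later recovered,

$$S=N\max_{i\le j\le\tau}(m_j-m_i).$$

With c = −½∂²_mF(m_s,0), define the scales

$$\varepsilon=(v/c)^{1/3},\qquad h=c\,\varepsilon,\qquad w=Kc\,\varepsilon^2/m_s .$$

**Theorem 1.** *Assume C₁–C₃ and let δ = λw with λ fixed. As L → ∞, the pair (hτ, S/(Nε)) converges in law to (𝒯, 𝒮), the duration and the largest rise of the diffusion*

$$dX=-(\lambda+X^2)\,dt+dB\tag{3}$$

*run from +∞ to −∞. With Ψ(x) = 2λx + 2x³/3,*

$$h\,\mathbb E\tau\to\sqrt{2\pi}\int_0^\infty \frac{e^{-2\lambda y-y^3/6}}{\sqrt y}\,dy,\qquad \mathbb P(\mathcal S<s)=\exp\Big(-\int_{\mathbb R}\frac{e^{\Psi(x)}\,dx}{\int_x^{x+s}e^{\Psi(y)}dy}\Big).\tag{4}$$

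*If instead λ → +∞, then hτ and S/(Nε) tend to 0 in probability. If λ → −∞, then hτ → ∞ in probability.*

The expressions in Eq. (4) are the classical Frisch–Lloyd integral [9] and an instance of Lehoczky's formula [10]. The theorem shows that if v ≍ L^(−ρ), then

$$\boxed{(\nu,D,z)=\Big(\frac{3}{2\rho},\;d-\frac\rho3,\;\frac\rho3\Big).}\tag{5}$$

The scaling functions are the same along this whole line. Symmetry can therefore affect the class only through ρ.

## Parity is irrelevant

Consider the nearest-neighbour Ising model, with total magnetization M and m = |M|/N. Equivalently, each sample is taken with M ≥ 0, as in a quench from the all-plus state. Let μ be the spontaneous magnetization and χ(b) = Σ_x⟨σ₀;σ_x⟩⁺.

**Theorem 2.** *Let d ≥ 2 and K > 0, and suppose that the transition has β = 1/2, that is, c > 0. Then C₁–C₃ hold, with T_s independent of L and Nv → χ(b_s) ∈ (0,∞). Hence*

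$$(\nu,D,z)=\big(\tfrac{3}{2d},\tfrac{2d}3,\tfrac d3\big).$$

*The hypothesis c > 0 holds for every K when d = 2, and for almost every K when d ≥ 3.*

Take the test case d = 2, K = 2 of Ref. [4]. The window is N^(−2/3) rather than N^(−1/2), the avalanche mass is N^(2/3) rather than N^(3/4), and the lifetime is N^(1/3) rather than N^(1/4). Measuring single-stage changes of M does not restore the alternation: on the plateau they are of order N^(1/2) for every K.

Two observations explain why parity drops out.

**i)** The even feedback |M/N|^K and the parity-breaking feedback max(M/N,0)^K generate the same trajectory until M changes sign. This is true for any kinetics, and the plateau lies at m_s > 0.

**ii)** The potential aφ²/2 − φ⁴/4 + φ⁶/6 loses its ordered minimum at φ² = 1/2, where its third derivative is 4φ ≠ 0. That spinodal is therefore cubic, as noted in Ref. [11]. The exponent γ = 1 belongs to the spinodal of the disordered state, which the collapse does not probe.

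## Role of continuous symmetry

To change ρ we need a phase with long-range correlations, and a broken continuous symmetry provides one. Take planar spins e^(iθ_x), with m = |N⁻¹Σ_x e^(iθ_x)|, and the spin-wave energy

$$H=\tfrac12\sum_{k\neq0}\omega_k|\hat\theta_k|^2,\qquad \omega_k=\Big(\sum_{i=1}^d4\sin^2\tfrac{k_i}2\Big)^{\alpha/2}.$$

A global rotation changes neither H nor m, so we set Σ_xθ_x = 0. The case α = 2 is the harmonic nearest-neighbour XY model, and α < 2 describes long-range stiffness. Write G(x) = N⁻¹Σ_{k≠0}e^(ik·x)/ω_k.

**Theorem 3.** *Let 0 < α ≤ d and K > 0. Then m_s = e^(−1/K) and T_s = 2/(eK·G(0)). With b measured in units of G(0), C₁–C₃ hold, and*

$$v\asymp\begin{cases}L^{-d},&\alpha<d/2,\\ L^{-d}\ln L,&\alpha=d/2,\\ L^{-2(d-\alpha)},&d/2<\alpha<d,\\ (\ln L)^{-2},&\alpha=d.\end{cases}\tag{6}$$

So in every dimension, **every ν ≥ 3/(2d) occurs at a transition with β = 1/2.** The φ³ class is the endpoint of this line. The φ⁶ values in Eq. (1) occur at the interior point α = 5d/8, for odd and even K alike.

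For α = 2, the φ³ exponents hold when d > 4 and acquire logarithms at d = 4. In d = 2 the relative window closes only as (ln L)^(−4/3). In d = 3 a new class appears:

| d = 3 | ν | D | z |
|---|---|---|---|
| φ³ (Ising, either parity) | 1/2 | 2 | 1 |
| φ⁶, as proposed in Ref. [4] | 2/3 | 9/4 | 3/4 |
| Goldstone class | **3/4** | **7/3** | **2/3** |

Both classes of Eq. (1) have ν ≤ 2/d, which led Ref. [4] to conclude that critical cascades are masked by N^(−1/2) noise. The Goldstone window L^(−4/3) is wider than that scale. Here ν describes the window around the finite-size spinodal T_s, which itself drifts deterministically with L through G(0).

## Applications to interacting systems

The new class does not depend on the field being Gaussian.

**Theorem 4.** *Let d = 3 and K > 0. There is η > 0 with the following property. For every smooth even U with |U⁽ⁱ⁾| ≤ η for 2 ≤ i ≤ 5, the model*

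$$H=\sum_{\langle xy\rangle}\Big[\tfrac12(\theta_x-\theta_y)^2+U(\theta_x-\theta_y)\Big]$$

*satisfies C₁–C₃ with v ≍ L⁻². Hence (ν,D,z) = (3/4, 7/3, 2/3).*

For the XY and Heisenberg ferromagnets we prove one side of the corresponding estimate.

**Proposition 5.** *Consider the nearest-neighbour O(n) ferromagnet with n ≥ 2, d ≥ 3 and L even. If b is bounded and E_b m² is bounded away from zero, then Var_b(m) ≥ κL^(4−2d) for large L.*

If such a magnet satisfies C₁–C₃ in d = 3, its window is at least κL^(−4/3), which excludes both lines of Eq. (1). We have not verified C₁–C₃ for these magnets.

## Discussions

For equilibrated thermo-adaptive cascades, the fold fixes β and the scaling functions, while the fluctuations of the ordered phase fix ν, D and z. The Ising phase has short-range correlations whatever the parity of the feedback, and so yields a single class. Goldstone modes yield a continuum.

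The theorems concern the protocol (2). They do not cover quenched disorder, or stages too short to equilibrate. They also do not identify the cause of the alternation seen in the simulations of Ref. [4], although they show that it is not an asymptotic property of the equilibrated model. Equation (4) offers a direct test, because v, c, m_s and T_s can all be measured in equilibrium, leaving no fitting parameter.

## Methods

### M1) The scaling limit: proof of Theorem 1

Put X_j = (m_j − m_s)/ε. Since v = hε², for j < τ we can write

$$X_{j+1}-X_j=hf(X_j)+\sqrt h\,\xi_j .$$

By C₂, the ξ_j are martingale differences with bounded conditional fourth moments. After τ we continue them by independent signs.

Condition C₁ gives ∂_mF = 1 at the fold, and hence ∂_δF = −m_s/K there. For fixed λ, Taylor's formula and C₁–C₃ give

$$f(X)\to-(\lambda+X^2),\qquad \mathbb E[\xi_j^2\mid X_j=X]\to1,\qquad f(X)\le-\kappa X^2+C.\tag{M1}$$

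The limits are locally uniform, and the inequality holds on all of I. Since μ is nondecreasing, we also have

$$X+hf(X)\ge R+hf(R)-o(h)\qquad\text{for }X\ge R.\tag{M2}$$

Let W_j = √h Σ_{i<j}ξ_i, viewed as a function of t = hj. By Burkholder's inequality, its oscillation over a time t ≥ h following any stopping time has fourth moment at most Ct². In particular, W is tight and its limits are continuous.

**Passage bound.** *Let 2 ≤ R ≤ C/h. Suppose that during a stretch of steps before τ we have f(X_j) ≤ −κ(X_j² + R²), and W oscillates by at most 1. Then the stretch lasts a time t ≤ C₀/R, where C₀ does not depend on R or L.*

To prove this, let the stretch start at step i, and put Y_j = X_j − (W_j − W_i). Then |Y_j − X_j| ≤ 1, so

$$Y_{j+1}\le Y_j-\tfrac{\kappa}{2}h\,(Y_j^2+R^2).$$

Because h(|Y_j| + R) ≤ C, this guaranteed decrement is at most C(Y_j² + R²)^(1/2). Therefore arctan(Y_j/R) falls by at least κ′hR at each step. It can fall by at most π in total, which proves the bound.

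**Convergence in law.** Fix a large R. By (M1), the drift hypothesis of the passage bound holds wherever |X| ≥ R/2. Let j₁ and j₂ be the first steps at which X ≤ R and X ≤ −R.

With probability 1 − O(1/R), W oscillates by at most R^(−1/4) during the time 2C₀/R after step 0, and likewise after step j₂. On this event X stays below −R + 1 after j₂, because the drift there is negative. The passage bound then gives

$$hj_1\le C_0/R,\qquad h(\tau-j_2)\le C_0/R .$$

Neither of these two stretches contains a rise larger than R^(−1/4).

The largest noise increment in a bounded time tends to zero in probability. So, by (M2), X_{j₁} → R on the same event. By (M1) and the diffusion approximation for Markov chains [12], the path from j₁ onward converges to the solution of Eq. (3) started at R and stopped at −R.

That solution reaches −R in finite time and crosses it immediately. The duration and largest rise of the middle stretch are thus almost surely continuous functionals of the path, and they converge jointly. Letting R → ∞ proves the convergence in law.

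**Mean and explicit laws.** The same argument applies from any starting point, along subsequences. The limiting passage time is then stochastically at most 𝒯. Hence there is t₀ such that P(hτ > t₀) ≤ 1/2 for all starting points and all large L. The Markov property gives a uniform exponential tail, so the means converge.

The diffusion has scale density e^Ψ and speed density 2e^(−Ψ). Thus

$$\mathbb E\mathcal T=2\int_{\mathbb R}dx\int_0^\infty e^{\Psi(x)-\Psi(x+y)}dy .$$

The x integral is Gaussian and gives the first formula in Eq. (4).

As the running minimum sweeps through dx, excursions above it of height at least s occur with Poisson intensity e^(Ψ(x))dx / ∫_x^(x+s) e^Ψ [10]. This gives the second formula.

**Outside the window.** For δ ≥ 0, C₁ gives F(m,δ) − m ≤ −κ[(m − m_s)² + δ]. If λ → +∞, the passage bound therefore applies to the whole trajectory with R = √λ. Its duration and its rises tend to zero.

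If λ → −∞, then f ≥ κ|λ| on [0,2]. By (M2), passing from above 2 to below 0 in a time t requires W to fall by at least 2 + κ|λ|t. By tightness, the probability of this within any bounded time tends to zero. ∎

### M2) The Ising model: proof of Theorem 2

We use the random-cluster representation. Let Λ_r be the box of radius r. Let Δ(r) be the difference between the wired and free probabilities, in Λ_r, that an edge at the origin is open. It is nonincreasing in r.

For each b > b_c we use two known facts.

- **(a)** Δ(r) decays faster than any power of r.
- **(b)** Call Λ_k *good* if it contains a cluster that touches all its faces and includes every open path of diameter at least k in Λ_k. The probability of this tends to 1 as k → ∞, uniformly in the boundary condition on Λ_{2k}.

For d ≥ 3 these are Proposition 1.5 and Eq. (3.1) of Ref. [13], the latter based on Ref. [14]. For d = 2 they follow from planar duality and exponential decay at high temperature [15].

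**Uniformity in b.** Let A_r be the event that Λ_{8r}∖Λ_r is crossed by an open path, and that the configuration in Λ_{4r}∖Λ_{2r} has only one crossing cluster.

Fix k so large that good blocks dominate a site percolation of density close to 1 [16]. This is a condition on one finite box, so it persists for nearby b. By the Peierls estimate, except with probability Ce^(−κr), good blocks form a chain across the larger annulus and a connected separating shell inside the smaller one. These imply A_r. Thus

$$\mathbb P(A_r^c)\le Ce^{-\kappa r},$$

locally uniformly in b, and for every boundary condition on Λ_{10r}.

We next bootstrap (a), in the spirit of Ref. [13]. Couple the wired and free measures on Λ_{10r} monotonically. They differ on Λ_{4r} with probability at most Cr^dΔ(2r). If they agree there and A_r holds, they induce the same boundary condition on Λ_{2r}. Otherwise, the conditional probabilities of the central edge differ by at most Δ(2r). So y(r) = r^dΔ(2r) satisfies

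$$y(5r)\le C\,y(r)\,\big[y(r)+e^{-\kappa r}\big].$$

By (a), we can choose r₀ large with y(r₀) small, and this too persists for nearby b. Induction gives y(5^j r₀) ≤ 2^(−2^j). Hence (a) holds uniformly on every compact J ⊂ (b_c,∞). Below, Υ(r) denotes a bound that is uniform on J and decays faster than any power.

**Moments on the torus.** Let ℓ = ⌊√L⌋. Call a cluster *large* if it joins some site x to ∂Λ_{4ℓ}(x). If A_ℓ holds around every site, the crossing clusters of neighbouring sites coincide, so there is exactly one large cluster.

Give large clusters the spin +1, and give the other clusters independent fair signs. Call the result σ, and let M = Σσ_x. By the Edwards–Sokal coupling, |M| has the Ising law up to an error Υ(ℓ) in total variation.

For r ≤ ℓ, let σ_x^r = 1 if x is joined to ∂Λ_r(x), and let σ_x^r = σ_x otherwise. On the event A_s around x, a path from x to distance 4s extends to distance 8s. Applying this at dyadic scales gives P(σ_x ≠ σ_x^r) ≤ Ce^(−κr).

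Averaging over signs turns σ_x^r into the indicator that x is joined to ∂Λ_r(x). Given the edges outside Λ_{2r}(x), this event has probability μ + O(Υ(r)), by (a) and the same extension argument. It follows that

$$\Big|\mathbb E\prod_{i=1}^{p}(\sigma_{x_i}-\mu)\Big|\le\Upsilon(r)\qquad(p\le4,\ r\le\ell)\tag{M3}$$

whenever one of the points is farther than 3r from all the others. We use three cases.

- **p = 1.** We get E M/N = μ + O(Υ(ℓ)).
- **p = 2.** The covariances are uniformly summable. Each is uniformly approximated by finite-box expectations, which are continuous in b. Hence Var(M)/N → χ(b) uniformly on J, and χ is continuous. The FKG inequality gives χ ≥ 1 − μ² > 0.
- **p = 4.** At most CN²r^(2d) quadruples have every point within 3r of another. Summing (M3) over r gives E(M − Nμ)⁴ ≤ CN².

In particular P(M < 0) = O(N⁻²), so replacing M by |M| changes the mean of M/N by O(N⁻²) and its standard deviation by O(N⁻¹). This proves C₂ and C₃.

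**The fold.** Let μ_r be the wired probability in Λ_{2r} that the origin is joined to ∂Λ_r. Then |μ_r − μ| ≤ Υ(r). Its i-th derivative in b is O(r^(di)), being a combination of joint cumulants with the number of open edges. Interpolation between these bounds shows that μ_{r+1} − μ_r is summable in every Cⁱ(J) norm. So μ is smooth on (b_c,∞).

The function μ^K/b vanishes as b ↓ b_c [17] and as b → ∞. Let b_s be its largest maximizer. Then F(m,0) < m on (m_s,1]. With q(y) = ln μ(e^y), differentiation gives

$$q'(\ln b_s)=1/K,\qquad c=-\frac{K^2}{2m_s}\,q''(\ln b_s).\tag{M4}$$

If c > 0, then C₁ holds with m₋ slightly below m_s, and β = 1/2. If c = 0, the stable branch has m − m_s ≫ |δ|^(1/2), so the square-root law fails. In that case 1/K is a critical value of q′, and by Sard's theorem such K form a null set.

For d = 2, the formula μ = (1 − sinh⁻⁴2b)^(1/8) [17] gives

$$q'(\ln b)=\frac{b\coth 2b}{\sinh^4 2b-1}.$$

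The logarithmic derivative of the right side in b is less than 1/b − 8 coth 2b, which is negative. So q″ < 0 everywhere, and c > 0 for every K. ∎

### M3) Spin waves: proof of Theorem 3

Put Γ = G/G(0), so that |Γ| ≤ 1. Define

$$Z=\frac1N\sum_xe^{i\theta_x},\qquad \mu=\mathbb EZ,\qquad u=\frac1N\sum_x\Gamma(x)^2=\frac{\sum_{k\ne0}\omega_k^{-2}}{\big(\sum_{k\ne0}\omega_k^{-1}\big)^2}.$$

We also write Γ for the matrix Γ(x − y), acting on mean-zero fields.

**Moment bound.** *Suppose that the law of θ is even and translation invariant, that μ ≥ κ, and that ζ = Γ^(−1/2)θ satisfies a Poincaré inequality with constant C. Then*

$$\mathbb E|Z-\mu|^4\le Cu^2,\qquad \|m-\mathrm{Re}\,Z\|_2\le Cu.\tag{M5}$$

To prove this, let Φ be Re Z − μ or Im Z, as a function of ζ. Its Hessian is Γ^(1/2) diag(d_x) Γ^(1/2) with |d_x| ≤ 1/N. The squared Hilbert–Schmidt norm of the Hessian is therefore Σ_{x,y}d_x d_y Γ(x − y)² ≤ u.

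Also E∇Φ = 0, because by translation invariance it is Γ^(1/2) applied to a constant vector. Applying the Poincaré inequality to the components of ∇Φ, and then to |∇Φ|², gives E|∇Φ|² ≤ Cu and E|∇Φ|⁴ ≤ Cu². Applying it to Φ and Φ² gives

$$\mathbb E\Phi^4\le Cu^2+Cu\,(\mathbb E\Phi^4)^{1/2}.$$

This proves the first bound in (M5). The second follows from 0 ≤ |Z| − Re Z ≤ C|Z − μ|².

**The Gaussian field.** With b in units of G(0), θ has covariance Γ/b, and μ = e^(−1/(2b)). The function q(y) = −e^(−y)/2 is strictly concave. By (M4), C₁ holds with b_s = K/2, which gives the stated m_s and T_s.

A Gaussian computation gives

$$\mathrm{Var}(\mathrm{Re}\,Z)=\frac{e^{-1/b}}N\sum_x\Big[\cosh\frac{\Gamma(x)}b-1\Big].$$

Since |Γ| ≤ 1, this is ≍ u on J, and its logarithmic derivative in b is bounded. Together with (M5) and |m − μ| ≤ |Z − μ|, this proves C₂ and C₃, with v ≍ u.

Finally, ω_k ≍ |k|^α. The sum Σ_{k≠0}|k|^(−s) is of order N for s < d, of order N ln L for s = d, and of order L^s for s > d. Taking s = α and s = 2α gives Eq. (6). ∎

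### M4) A lower bound on the noise: proof of Proposition 5

We use a second-order version of Mermin's integration by parts [18]. The argument also covers the model of Theorem 4, with n = 2 and s_x = (cos θ_x, sin θ_x).

Let k = (2π/L,0,…,0) and f_x = cos(k·x). Let 𝒟 be the vector field that rotates each spin s_x in the (1,2) plane at angular velocity f_x. It preserves the reference measure. Put Ξ = −b𝒟H. Then

$$|\mathcal D\Xi|\le A:=C\sum_{\langle xy\rangle}(f_x-f_y)^2\le C'L^{d-2}.$$

Integration by parts gives EΞ² = −E𝒟Ξ ≤ A and EΞ⁴ = −3E[Ξ²𝒟Ξ] ≤ 3A². So Ξ² + 𝒟Ξ is centred and has L² norm at most 3A. Two more integrations by parts give

$$|\mathbb E\,\mathcal D^2m^2|=|\mathrm{Cov}(m^2,\Xi^2+\mathcal D\Xi)|\le6A\sqrt{\mathrm{Var}\,m}.\tag{M6}$$

On the other hand, rotation and translation invariance give

$$-\mathbb E\,\mathcal D^2m^2=\frac{2}{nN^2}\sum_{x,y}(f_x-f_y)^2\,\mathbb E[s_x\cdot s_y]=\frac2n\Big(\mathbb Em^2-\mathbb E\Big|\frac1N\sum_xe^{ik\cdot x}s_x\Big|^2\Big).$$

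The last expectation is O(L^(2−d)). For the O(n) ferromagnet this is the infrared bound [19]. For the model of Theorem 4 it follows from the Brascamp–Lieb inequality [20]: the Poincaré constant in θ is O(L²), while the observable is centred and has squared gradient O(1/N).

The left side of (M6) is therefore at least κ, which gives Var m ≥ κL^(4−2d). ∎

### M5) Anharmonic phases: proof of Theorem 4

Here α = 2 and G(0) ≍ 1. Take I and J as in the harmonic model, with J slightly enlarged, and let μ(b) = E cos θ₀. The maximum defining T_s is taken over J.

The main task is to control derivatives in b uniformly in L. We combine a Langevin representation with singular-integral bounds, a method developed for gradient fields in Ref. [21].

**Coupling all temperatures.** Put a = b^(−1/2). The Gibbs measure is the stationary law of

$$d\theta=-\big[\theta+G\nabla^*U'(\nabla\theta)\big]dt+a\sqrt2\,G^{1/2}dB,$$

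where ∇ is now the lattice gradient. We use the same noise for every a. Let θ° be the stationary solution for U = 0 and a = 1. Set ψ = ∇θ and ψ° = ∇θ°. Then

$$\psi=a\psi^\circ-\mathcal PU'(\psi),\qquad (\mathcal Pg)(t)=\int_{-\infty}^te^{s-t}\,\Pi g(s)\,ds,\qquad \Pi=\nabla G\nabla^* .$$

Since Π is an orthogonal projection, this equation is a contraction for small η. At time zero,

$$\theta_0=a\theta^\circ_0-r,\qquad r=\langle Q,U'(\psi)\rangle,\qquad Q(t,e)=e^{t}\,\mathbf 1_{t<0}\,\nabla G(e).$$

The bracket integrates over time and sums over edges. Note that ⟨Q,Q⟩ = G(0)/2 ≤ C.

**Two norms.** For random fields g(t,e), define

$$|g|_p=\sup_{t,e}\|g(t,e)\|_{L^p},\qquad \|g\|_{2,p}^2=\int\sum_e\|g(t,e)\|_{L^p}^2\,dt .$$

The kernel of Π is O(|x|⁻³), and its gradient is O(|x|⁻⁴). Calderón–Zygmund theory and its Banach-valued form [22] show that Π is bounded on ℓ^p and on ℓ²(L^p), uniformly in L and in 2 ≤ p ≤ 24.

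Averaging the ℓ^p bound over the torus shows that 𝒫 is bounded in |·|_p on translation-covariant fields. By Young's inequality in time, 𝒫* is bounded in ‖·‖_{2,p}. For small η, Neumann series therefore bound

$$\mathcal R=(1+\mathcal PU''(\psi))^{-1}\quad\text{and}\quad \mathcal R^*=(1+U''(\psi)\mathcal P^*)^{-1}$$

in the first and the second norm respectively.

**Derivatives in a.** Writing ∂ = ∂/∂a, we have

$$\partial\psi=\mathcal R\psi^\circ,\qquad \partial^2\psi=-\mathcal{RP}\big[U'''(\partial\psi)^2\big],\qquad \partial^3\psi=-\mathcal{RP}\big[3U'''\,\partial\psi\,\partial^2\psi+U''''(\partial\psi)^3\big].$$

Hölder's inequality gives |∂ⁱψ|_{24/i} ≤ C and |∂ⁱU″(ψ)|_{24/i} ≤ Cη for i = 1, 2, 3.

The gradient of r with respect to the Gaussian field ψ° is aY, where Y = ℛ*[U″(ψ)Q]. This field solves Y = U″(ψ)(Q − 𝒫*Y), so

$$\partial^jY=\mathcal R^*\sum_{i=1}^j\binom ji\,\partial^iU''(\psi)\;\partial^{j-i}(Q-\mathcal P^*Y).$$

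Starting from ‖Y‖_{2,24} ≤ Cη, induction gives ‖∂^jY‖_{2,24/(j+1)} ≤ Cη for j ≤ 3.

Each ∂^j r is odd in ψ°, and hence centred. The covariance operator of ψ° has kernel e^(−|t−s|)Π and norm at most 2. The Gaussian Poincaré inequality in L⁶, followed by Minkowski's inequality, now gives

$$\|\partial^jr\|_{L^6}\le C\,\|\partial^j(aY)\|_{2,6}\le C\eta\qquad(0\le j\le3).\tag{M7}$$

**Condition C₁.** By (M7), μ is within Cη of e^(−G(0)/(2b)) in C³(J), uniformly in L. For small η, q therefore remains increasing and uniformly concave on J, and q′ still takes the value 1/K. Equation (M4) gives C₁.

**Condition C₂.** The Hessian of H is at least (1 − η)∇*∇. By Ref. [20], the bounds (M5) apply, with u ≍ L⁻². Section M4 gives the matching lower bound on the variance. Hence v ≍ L⁻², and C₂ holds.

**Condition C₃.** Regard V(a) = Re Z − μ as a curve in L². Equations (M5) and (M7) give ‖V‖₂ ≤ C/L and ‖∂²V‖₂ ≤ C throughout J. Interpolation gives ‖∂V‖₂ ≤ CL^(−1/2).

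Over a range b − b_s = O(v^(1/3)) = O(L^(−2/3)), the norm ‖V‖₂ thus changes by O(L^(−7/6)), which is o(√v). By (M5), this norm differs from the standard deviation of m by O(L⁻²). This proves C₃. ∎
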